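\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf A Short Proof that Corners, Edges and Circular Cones Always Scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a time-harmonic acoustic wave fall on a bounded penetrable obstacle. Elschner and Hu proved that the far-field pattern cannot vanish if the obstacle has a planar corner, an edge or a circular conic point with any opening angle in $(0,2\pi)\setminus\{\pi\}$. We give one elementary proof for all three cases, and recover their uniqueness results for a single incident wave. The refractive index only needs to have a limit different from one at the singular point. Rescaling a wave that is not scattered produces a biharmonic polynomial divisible by the square of a quadratic form, and the orthogonality of spherical harmonics forces such a polynomial to vanish.
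\end{abstract}

\section{Introduction}\label{sec:intro}

Let a penetrable obstacle occupy a bounded open set $D\subset\R^n$ ($n=2,3$) with connected exterior $D^e:=\R^n\setminus\overline D$. Its refractive index $q\in L^\infty(\R^n)$ equals one in $D^e$. Fix a wavenumber $k>0$. An \emph{incident wave} is a solution $u^{in}\not\equiv0$ of $\Delta u^{in}+k^2u^{in}=0$ in $\R^n$. The total field $u=u^{in}+u^{sc}\in H^2_{loc}(\R^n)$ satisfies
\begin{equation}\label{eq:scattering}
\Delta u+k^2q\,u=0\quad\mbox{in }\R^n,\qquad
\lim_{|x|\to\infty}|x|^{\frac{n-1}{2}}\Big(\frac{\partial u^{sc}}{\partial|x|}-iku^{sc}\Big)=0,
\end{equation}
where the limit is uniform in $\hat x=x/|x|$. The \emph{far-field pattern} $u^\infty$ is defined by
\[
u^{sc}(x)=e^{ik|x|}\,|x|^{-\frac{n-1}{2}}\big(u^\infty(\hat x)+o(1)\big),\qquad |x|\to\infty;
\]
see \cite{CK}. We are interested in two questions.
\begin{description}
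\item[(i)] Which obstacles scatter every incident wave, in the sense that $u^\infty\not\equiv0$?
\item[(ii)] Which shapes can be told apart by a single far-field pattern?
\end{description}

Boundary singularities give answers to both. After early work of Kusiak and Sylvester \cite{KS}, Bl\aa sten, P\"aiv\"arinta and Sylvester \cite{BPS} used complex geometrical optics solutions to show that rectangular corners always scatter. This method was extended in \cite{PSV} to convex planar corners and to convex circular cones outside a countable set of angles. Bl\aa sten and Pohjola \cite{BP} later removed the exceptional set by evaluating certain determinants. For shape identification by this method see \cite{HSV}, and for its recent development in the plane see \cite{RX}.

Elschner and Hu first treated corners and edges with analytic $q$ in \cite{EH15}. In \cite{EH} they settled corners, edges and circular cones of all angles for H\"older continuous $q$. That proof rests on Kondratiev's theory in weighted Sobolev and H\"older spaces, with a partial Fourier transform for edges and a perturbation argument for curved boundaries. It ends with two determinant computations, one of which relies on a theorem of Karlin and Szeg\H{o} about Wronskians of Legendre polynomials.

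A third approach regards $\partial D$ as a free boundary \cite{CV,SS21}; see the survey \cite{CV26}. Originally it required $u^{in}\neq0$ at the singular point. Salo and Shahgholian \cite{SS25} removed this restriction for planar corners and for edges, and theirs is the work closest to ours. They prove that blow-up limits are homogeneous by means of $C^{1,1}$ estimates and a Weiss monotonicity formula, classify the limits in the plane, and reach edges by Federer's dimension reduction. Their analysis also gives information about general Lipschitz boundaries, but it does not exclude conic points.

Our purpose is to prove the theorems of \cite{EH} in full by a single short argument. If a wave is not scattered, one compactness step yields a solution of
\[
\Delta W=H\chi_{\CC},\qquad W=0\quad\mbox{outside }\overline\CC,
\]
where $\CC$ is the tangent cone of $D$ and $H\ne0$ is a harmonic polynomial. This problem has at most one solution, so $W$ inherits the symmetries of its data. It follows that $W$ is homogeneous and agrees in $\CC$ with a polynomial $P$. In all three geometries $\partial\CC$ lies in the zero set of a real quadratic form $Q$, and the vanishing Cauchy data give $P=Q^2R$. Being biharmonic, $P$ is orthogonal to $R$ on the unit sphere. Thus $\int Q^2|R|^2\,ds=0$, which is absurd. No weighted spaces, special solutions, monotonicity formulas or determinants are needed, and convex and re-entrant angles are treated alike.

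Several ingredients are borrowed, although all of them are proved below. The reduction to a local lemma, and ultimately to a biharmonic polynomial with zero Cauchy data, is the plan of \cite{EH}; the planar polynomial problem already occurs in \cite{KS}. The use of the harmonic leading term of $u^{in}$ comes from \cite{BPS}. The blow-up problem is that of \cite{SS25}, and our compactness step is a variant of the growth argument used there, which is attributed to Karp and Shahgholian. Expressing Cauchy data on a cone as divisibility is standard; see \cite{ER}. The orthogonality argument is the one behind the theorem of Brelot and Choquet \cite{BC} on non-negative factors of harmonic polynomials, which Render \cite{Render} extended to polyharmonic polynomials. What we add is the direct passage from the blow-up limit to a polynomial, and the observation that this classical argument disposes of all three geometries at once.

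Section \ref{sec:results} states the results. Section \ref{sec:proofs} derives them from a local lemma, which is proved in Section \ref{sec:scatter}. Two facts about polynomials are proved in the Appendix.

\section{Main results}\label{sec:results}

We write $x=(x',x_n)\in\R^n$ and $\partial_j=\partial/\partial x_j$. The open ball of radius $r$ about the origin $O$ is $B_r$, and $\chi_E$ is the characteristic function of a set $E$. Functions and polynomials may be complex-valued. Our model cones are
\begin{equation}\label{eq:cone}
\CC=\{x\in\R^n:\ x_n>a\,\rho(x')\},\qquad a\in\R\setminus\{0\}.
\end{equation}
The choice $\rho(x')=|x_1|$ gives a \emph{sector} if $n=2$ and a \emph{wedge} if $n=3$. The choice $\rho(x')=(x_1^2+x_2^2)^{1/2}$ with $n=3$ gives a \emph{circular cone}. The opening angle $\omega$ is determined by $a=\cot(\omega/2)$, so it ranges over all of $(0,2\pi)\setminus\{\pi\}$.

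\begin{defn}\label{def:singular}
A point of $\partial D$ is \emph{singular} if, after a rigid motion taking it to $O$, there are a cone \eqref{eq:cone}, an open neighbourhood $V$ of $O$ and a $C^1$ diffeomorphism $\Psi:V\to B_\delta$ with
\[
\Psi(O)=O,\qquad \nabla\Psi(O)=I,\qquad \Psi(V\cap D)=\CC\cap B_\delta.
\]
It is a \emph{corner}, an \emph{edge point} or a \emph{circular conic point} according as $\CC$ is a sector, a wedge or a circular cone.
\end{defn}

This includes the points considered in \cite{EH}, where $\Psi$ is of class $C^2$ for corners and edges and is the identity for circular cones. We may shrink $V$ by decreasing $\delta$. The set $V\cap D^e=\Psi^{-1}(B_\delta\setminus\overline\CC)$ is connected. Moreover $\Psi(rx)/r\to x$ as $r\to0$, so for each fixed $x$ and all sufficiently small $r>0$,
\begin{equation}\label{eq:tangent}
rx\in D\quad\mbox{if }x\in\CC,\qquad\qquad rx\in D^e\quad\mbox{if }x\notin\overline\CC.
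\end{equation}

The first of the following conditions at a point $O\in\partial D$ is the hypothesis of \cite{EH}. The second is the one we use.
\begin{description}
\item[Assumption (a):] For some $l\in\N_0$, $s\in(0,1)$ and $\epsilon>0$, the function $q$ belongs to $C^{l,s}(\overline{D\cap B_\epsilon})\cap W^{l,\infty}(B_\epsilon)$, and some derivative of order $l$ of $(q-1)|_D$ is non-zero at $O$.
\item[Assumption (b):] $q(x)$ tends to a limit $q_0\neq1$ as $x\to O$ in $D$.
\end{description}
At a singular point (a) implies (b); see Proposition \ref{prop:ab}. The next three statements contain Theorems 2.1 and 2.2 and Corollary 2.1 of \cite{EH}.

\begin{thm}\label{thm:scatter}
Suppose that $D$ has a corner, an edge point or a circular conic point at which $q$ satisfies (a) or (b). Then $u^\infty\not\equiv0$ for every $k>0$ and every incident wave.
\end{thm}

Concerning question (ii) we have the following.

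\begin{thm}\label{thm:unique}
Let $(D_1,q_1)$ and $(D_2,q_2)$ be penetrable obstacles, and let $\Omega$ be the unbounded component of $\R^n\setminus\overline{D_1\cup D_2}$. Suppose that $D_2$ has a singular point $O\in\partial\Omega\setminus\partial D_1$ at which $q_2$ satisfies (a) or (b). Then the two obstacles have different far-field patterns for every incident wave.
\end{thm}

\begin{cor}\label{cor:convex}
Let $D_1$ and $D_2$ be convex polygons or convex polyhedra whose refractive indices satisfy (a) at every vertex. If their far-field patterns agree for one incident wave, then $D_1=D_2$.
\end{cor}

\section{Proofs of Theorems \ref{thm:scatter} and \ref{thm:unique}}\label{sec:proofs}

We begin by checking that nothing is lost in working with (b). That (a) reduces to its case $l=0$ was already pointed out in \cite{SS25}.

\begin{prop}\label{prop:ab}
If (a) holds at a singular point $O$, then $l=0$. In particular, (b) holds at $O$.
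\end{prop}

\begin{proof}
Suppose that $l\geq1$. Let $g$ be any derivative of $q-1$ of order $l-1$, and let $b$ be the limit of $\nabla g$ at $O$ from within $D$. Since $g\in W^{1,\infty}(B_\epsilon)$, the function $G:=g\circ\Psi^{-1}$ is continuous near $O$. It vanishes outside $\overline\CC$, hence also on $\partial\CC$. Inside $\CC$ it is $C^1$, and $\nabla G(y)\to b$ as $y\to O$. Integration along rays gives
\[
G(y)=b\cdot y+o(|y|)\qquad\mbox{as }y\to O
\]
in $\CC$, and by continuity in $\overline\CC$. Therefore $b\cdot y=0$ on $\partial\CC$. As $a\ne0$, the set $\partial\CC$ spans $\R^n$, so $b=0$. Thus all derivatives of order $l$ of $(q-1)|_D$ vanish at $O$, contrary to (a).
\end{proof}

Both theorems are consequences of the following local statement.

\begin{lem}\label{lem:local}
Let $O$ be a singular point of $D$ at which $q$ satisfies (b). If $u_1,u_2\in H^2(B_\epsilon)$ satisfy
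\begin{equation}\label{eq:local}
\begin{split}
&\Delta u_1+k^2u_1=0,\qquad \Delta u_2+k^2q\,u_2=0\qquad\mbox{in }B_\epsilon,\\
&u_1=u_2\qquad\mbox{in }B_\epsilon\cap D^e,
\end{split}
\end{equation}
then $u_1\equiv0$ in $B_\epsilon$.
\end{lem}

To apply it we recall three standard facts \cite[Chapters 2 and 3]{CK}. Solutions of $\Delta v+k^2v=0$ are real-analytic. A radiating solution in a connected exterior domain vanishes if its far-field pattern does (Rellich's lemma). A radiating solution defined on all of $\R^n$ is zero.

\begin{proof}[\bf Proof of Theorem \ref{thm:scatter}]
If $u^\infty\equiv0$, then $u=u^{in}$ in $D^e$ by Rellich's lemma. Lemma \ref{lem:local} with $u_1=u^{in}$ and $u_2=u$ shows that $u^{in}$ vanishes near the singular point. By analyticity $u^{in}\equiv0$, which is excluded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:unique}]
Suppose that the far-field patterns agree. Then the total fields $u_1$ and $u_2$ agree in $\Omega$. Since $O\in\partial\Omega\setminus\partial D_1$, we have $O\notin\overline{D_1}$, so we may take the neighbourhood $V$ of Definition \ref{def:singular} disjoint from $\overline{D_1}$. The connected set $V\setminus\overline{D_2}$ avoids $\overline{D_1\cup D_2}$ and meets $\Omega$, so it lies in $\Omega$. Hence Lemma \ref{lem:local} applies to $(D_2,q_2)$ in a ball $B_\epsilon\subset V$. We obtain $u_1=0$ in $B_\epsilon$, and by analyticity in $\Omega$. Then the entire solution $u^{in}$ equals $-u_1^{sc}$ in $\Omega$. It is therefore radiating and must vanish, a contradiction.
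\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:convex}]
Suppose that $D_1\neq D_2$. After relabelling, some vertex $x_0$ of $D_2$ lies outside $\overline{D_1}$. Any point outside $\overline{D_1\cup D_2}$ belongs to two open half-spaces that miss $\overline{D_1}$ and $\overline{D_2}$ respectively. Their intersection is convex and unbounded, so the point is in $\Omega$. Consequently $\partial D_2\setminus\overline{D_1}\subset\partial\Omega$.

If $n=2$, apply Theorem \ref{thm:unique} at $x_0$. If $n=3$, the proof of Proposition \ref{prop:ab} works unchanged at $x_0$, with $\CC$ the polyhedral cone at that vertex and $\Psi$ the identity. So $q_2|_{D_2}$ is continuous up to the boundary near $x_0$, and its value at $x_0$ is not one. Then (b) holds at the edge points close to $x_0$, and we apply Theorem \ref{thm:unique} at one of them.
\end{proof}

\section{Corners, edges and circular cones always scatter}\label{sec:scatter}

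It remains to prove Lemma \ref{lem:local}. We first treat a model problem in the cone and then reduce the lemma to it by rescaling.

\subsection{An overdetermined Laplace equation in a cone}

\begin{lem}\label{lem:model}
Let $\CC$ be a cone \eqref{eq:cone}, and let $H$ be a homogeneous harmonic polynomial of degree $m\in\N_0$, possibly zero. If $W\in C^1(B_2)$ satisfies
\begin{equation}\label{eq:model}
\Delta W=H\chi_\CC\quad\mbox{in }B_2,\qquad W=0\quad\mbox{in }B_2\setminus\overline\CC
\end{equation}
in the sense of distributions, then $H\equiv0$ and $W\equiv0$.
\end{lem}

\begin{proof}
Adding a dummy variable turns a sector into a wedge, so we may assume $n=3$. Put $N:=m+2$ and $z:=x_1+ix_2$. Since harmonic distributions are real-analytic, we have the following uniqueness principle:
\begin{equation}\label{eq:U}
\mbox{a harmonic distribution in $B_2$ that vanishes in $B_2\setminus\overline\CC$ is zero.}
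\end{equation}

\textbf{Step 1.} \emph{Symmetries of $W$.} For $0<t<1$, the function $t^{-N}W(tx)$ also solves \eqref{eq:model}. By \eqref{eq:U} it equals $W(x)$. Thus $W$ is positively homogeneous of degree $N$.

Next, with $\partial_\varphi:=x_1\partial_2-x_2\partial_1$, set
\[
T:=\partial_2^{\,m+1}\quad\mbox{for the wedge},\qquad
T:=\prod_{\mu=-m}^{m}(\partial_\varphi-i\mu)\quad\mbox{for the circular cone}.
\]
In both cases $T$ annihilates all polynomials of degree at most $m$. For the circular cone this holds because $\partial_\varphi$ multiplies $z^\alpha\bar z^\beta x_3^\gamma$ by $i(\alpha-\beta)$. The field $\partial_2$, respectively $\partial_\varphi$, generates rigid motions that preserve $\CC$. Hence
\[
\Delta(TW)=T(H\chi_\CC)=(TH)\chi_\CC=0,
\]
and \eqref{eq:U} gives $TW=0$.

\textbf{Step 2.} \emph{$W$ agrees in $\CC$ with a polynomial.} Since $\Delta W=H$ in $\CC\cap B_2$, the function $W$ is real-analytic in this connected set, which contains $(0,0,1)$. Let $W(x',1)=\sum_{j\ge0}p_j(x')$ be the Taylor series at $x'=0$, with $p_j$ homogeneous of degree $j$. By the homogeneity of $W$,
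\begin{equation}\label{eq:series}
W(x)=\sum_{j\geq0}x_3^{N-j}\,p_j(x')\qquad\mbox{near }(0,0,1).
\end{equation}
As $T$ acts only on $x'$, Step 1 gives $Tp_j=0$ for all $j$. The polynomial $H$ has degree at most $N-2$ in $x'$. Comparing the terms of degree $j-2$ in $x'$ in the equation $\Delta W=H$, we therefore find
\begin{equation}\label{eq:recursion}
\Delta_{x'}\,p_j=-(N-j+2)(N-j+1)\,p_{j-2}\qquad\mbox{for all }j>N.
\end{equation}

We show by induction that $p_j=0$ for all $j>N$. The right-hand side of \eqref{eq:recursion} is zero: for $j=N+1$ and $j=N+2$ the coefficient vanishes, and for larger $j$ we have $p_{j-2}=0$ by the induction hypothesis. So $p_j$ is a homogeneous harmonic polynomial in two variables, that is, $p_j=Az^j+B\bar z^j$ with constants $A,B$. For the wedge, $Tz^j$ and $T\bar z^j$ are non-zero multiples of $z^{j-m-1}$ and $\bar z^{j-m-1}$. For the circular cone they are non-zero multiples of $z^j$ and $\bar z^j$. In both cases they are linearly independent, because $j>m+1$. Hence $Tp_j=0$ forces $A=B=0$.

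The series \eqref{eq:series} is thus a homogeneous polynomial $P$ of degree $N$. By analyticity $W=P$ throughout $\CC\cap B_2$.

\textbf{Step 3.} \emph{Conclusion.} We have $\Delta P=H$, so $\Delta^2P=0$. Since $W$ is $C^1$ and vanishes outside $\overline\CC$, both $P$ and $\nabla P$ vanish on $\partial\CC$. Proposition \ref{prop:biharmonic} gives $P\equiv0$. Hence $H\equiv0$ and $W\equiv0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

We need the interior gradient estimate for the Laplacian. If $v$ and its distributional Laplacian are bounded in $B_2$, then $v\in C^1(B_2)$ and
\begin{equation}\label{eq:gradient}
\sup_{B_t}|\nabla v|\leq K_t\big(\|v\|_{L^\infty(B_2)}+\|\Delta v\|_{L^\infty(B_2)}\big),\qquad 0<t<2,
\end{equation}
with $K_t$ independent of $v$. This follows by writing $v$ as the Newtonian potential of $\Delta v$ plus a harmonic function; see \cite[Lemma 4.1 and Theorem 2.10]{GT}.

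\begin{proof}[Proof of Lemma \ref{lem:local}]
Suppose that $u_1\not\equiv0$. Let $H\not\equiv0$ be the lowest order homogeneous term of its Taylor series at $O$, and let $m$ be its degree. Then $r^{-m}u_1(rx)\to H(x)$ uniformly in $B_2$ as $r\to0$, and $H$ is harmonic by Proposition \ref{prop:harmonic}. The difference $w:=u_2-u_1\in H^2(B_\epsilon)$ is bounded and continuous, since $n\leq3$. By \eqref{eq:local},
\[
\Delta w=k^2(1-q)u_1-k^2q\,w\quad\mbox{in }B_\epsilon,\qquad w=0\quad\mbox{in }B_\epsilon\cap D^e.
\]

\textbf{Step 1.} \emph{Choice of scales.} Put $M(r):=r^{m+2}+\sup_{B_r}|w|$. There is a sequence $r_j\to0$ with
\[
M(2r_j)\leq2^{m+3}M(r_j).
\]
Otherwise $M(r)\le 2^{-(m+3)}M(2r)$ for all small $r$. Iterating, we would get $M(r)=\mathcal O(r^{m+3})$ along a dyadic sequence, which contradicts $M(r)\geq r^{m+2}$.

Define $w_j(x):=w(r_jx)/M(r_j)$ and $c_j:=r_j^{m+2}/M(r_j)\in(0,1]$. Then
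\begin{equation}\label{eq:normal}
\sup_{B_2}|w_j|\leq2^{m+3},\qquad c_j+\sup_{B_1}|w_j|=1,
\end{equation}
and in $B_2$ we have
\begin{equation}\label{eq:rescaled}
\Delta w_j=c_j\,k^2\big(1-q(r_jx)\big)\,r_j^{-m}u_1(r_jx)-k^2r_j^2\,q(r_jx)\,w_j.
\end{equation}

\textbf{Step 2.} \emph{Passage to the limit.} The right-hand side of \eqref{eq:rescaled} is bounded uniformly in $j$. By \eqref{eq:gradient} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence such that $c_j\to c$ and $w_j\to W$ locally uniformly in $B_2$. From \eqref{eq:normal} we get
\begin{equation}\label{eq:nontrivial}
c+\sup_{B_1}|W|=1.
\end{equation}
By \eqref{eq:tangent}, $W=0$ in $B_2\setminus\overline\CC$. By \eqref{eq:tangent} and (b), $1-q(r_jx)\to(1-q_0)\chi_\CC(x)$ for almost every $x$. Dominated convergence in \eqref{eq:rescaled} now gives
\[
\Delta W=c\,k^2(1-q_0)\,H\chi_\CC\qquad\mbox{in }B_2.
\]
In particular $W$ and $\Delta W$ are bounded, so $W\in C^1(B_2)$. Lemma \ref{lem:model} yields $W\equiv0$ and $c\,k^2(1-q_0)H\equiv0$. Since $q_0\neq1$ and $H\not\equiv0$, we also have $c=0$. This contradicts \eqref{eq:nontrivial}.
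\end{proof}

\appendix
\section{Appendix}

Here we prove the two facts about polynomials used in Section \ref{sec:scatter}. The first is well known; see \cite{BPS}.

\begin{prop}\label{prop:harmonic}
If $v\not\equiv0$ solves $\Delta v+k^2v=0$ in a ball about $O$, then the lowest order homogeneous term $H$ of its Taylor series at $O$ is harmonic.
\end{prop}

\begin{proof}
Let $m$ be the degree of $H$. There is nothing to prove if $m\le1$. Otherwise $\Delta H$ is the term of degree $m-2$ in the Taylor series of $\Delta v=-k^2v$, and that series starts in degree $m$.
\end{proof}

The second takes the place of the determinant computations in the appendix of \cite{EH}. Its proof follows the idea of \cite{BC,Render}. It uses the orthogonality of spherical harmonics in the following form \cite[Proposition 5.9]{ABR}: a homogeneous harmonic polynomial on $\R^3$ is orthogonal in $L^2(\Sph^2)$ to every polynomial of lower degree.

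\begin{prop}\label{prop:biharmonic}
Let $\CC\subset\R^3$ be a wedge or a circular cone as in \eqref{eq:cone}. If $P$ is a homogeneous polynomial such that $\Delta^2P=0$ in $\R^3$ and $P=\partial_3P=0$ on $\partial\CC$, then $P\equiv0$.
\end{prop}

\begin{proof}
The polynomials $P$ and $\partial_3P$ vanish for $x_3=a\rho(x')$. They are homogeneous and $\rho$ is even, so they also vanish for $x_3=-a\rho(x')$. Consider the real quadratic form
\[
Q(x):=x_3^2-a^2\rho(x')^2.
\]
Since $Q^2$ is monic in $x_3$, division gives $P=Q^2R+S$ with polynomials $R$ and $S$, where $S$ has degree at most three in $x_3$. Whenever $\rho(x')\neq0$, the polynomial $S(x',\cdot)$ has double zeros at the two distinct points $\pm a\rho(x')$, and so it is zero. Hence $S\equiv0$ and $P=Q^2R$.

Suppose that $P\not\equiv0$ has degree $N$. Then $N\geq4$, and $R$ has degree $N-4$. The polynomial $Y:=\Delta P/(4N-2)$ is harmonic and homogeneous of degree $N-2$, so
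\[
\Delta(|x|^2Y)=6Y+4\,x\cdot\nabla Y=(4N-2)Y=\Delta P.
\]
Therefore $Z:=P-|x|^2Y$ is harmonic and homogeneous of degree $N$. On $\Sph^2$ we have $P=Y+Z$, and both $Y$ and $Z$ are orthogonal to $R$. Thus
\[
\int_{\Sph^2}Q^2|R|^2\,ds=\int_{\Sph^2}P\,\overline R\,ds=0.
\]
It follows that $P=Q^2R$ vanishes on $\Sph^2$, and by homogeneity everywhere. This is a contradiction.
\end{proof}

\begin{rem}
The division step is the only place in the proof of Lemma \ref{lem:local} where $\omega\neq\pi$ is used. For $a=0$ the two double zeros merge, and Lemma \ref{lem:model} fails: $W=\frac12\max(x_n,0)^2$ solves \eqref{eq:model} with $H=1$.
\end{rem}

\end{document}
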